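\documentclass[11pt]{article}
\usepackage[total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{THM}{Theorem}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{PRO}{Problem}
\newtheorem{LEM}{Lemma}[section]
\newtheorem{CLA}{Claim}[section]
\newcommand{\sL}{\mathcal{L}}

\begin{document}
\title{Powers of hamiltonian cycles in tough chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\emph{\textbf{Abstract}.}
A graph is chordal if all of its induced cycles are triangles. Chen, Jacobson, K\'ezdy, and Lehel proved that sufficiently tough chordal graphs are hamiltonian. We extend this to all powers: every $4k$-tough chordal graph with at least three vertices contains the $k$th power of a hamiltonian cycle. For $k\ge 2$ no bound below $2k$ is possible, and $2k$ is the exact bound for split graphs. It follows that the toughness forcing a given spanning subgraph in a chordal graph has the order of the bandwidth of that subgraph. We also show that an $(r-1)$-tough chordal graph can be partitioned into cliques of any prescribed orders not exceeding $r$, which is best possible.

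\emph{\textbf{Keywords}.} Toughness; Power of a hamiltonian cycle; Chordal graph; Clique factor

\section{Introduction}

All graphs in this paper are finite and simple. For a graph $G$ and $S\subseteq V(G)$, we write $N_G(S)$ for the set of vertices outside $S$ with a neighbor in $S$, and $c(G-S)$ for the number of components left when $S$ is deleted. Let $k\ge 1$ be an integer. We say that $G$ contains the {\it $k$th power of a hamiltonian cycle\/} if $V(G)$ has a cyclic ordering in which any two vertices at most $k$ places apart are adjacent.

For a real number $t\ge 0$, a graph $G$ is {\it $t$-tough\/} if no set $S$ with $c(G-S)\ge 2$ has fewer than $t\cdot c(G-S)$ vertices. Chv\'atal~\cite{Ch} conjectured in 1973 that some fixed toughness forces a hamiltonian cycle, and a proof was recently announced in~\cite{Proof}. The analogous statement for higher powers is false, since there are triangle-free graphs of arbitrarily large toughness~\cite{Alon,BHS}. In this respect toughness differs from minimum degree, which forces clique factors~\cite{HS} and powers of hamiltonian cycles~\cite{KSS}.

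A graph is {\it chordal\/} if all of its induced cycles are triangles. Chen, Jacobson, K\'ezdy, and Lehel~\cite{CJKL} showed that 18-tough chordal graphs on at least three vertices are hamiltonian. Kabela and Kaiser~\cite{KK} replaced 18 by 10, and the recent preprint~\cite{Two} replaces it by 2; no constant below $7/4$ is possible~\cite{BBV}. For {\it split\/} graphs, the chordal graphs whose vertex set is the union of a clique and an independent set, the exact constant is $3/2$~\cite{KLM}. Higher powers have been studied in another subclass: Isaak~\cite{Is} characterized the interval graphs containing the $k$th power of a hamiltonian path.

For the whole class of chordal graphs, these results leave the following problem. We know of no earlier formulation of it, and of no earlier bound for any $k\ge 2$.

\begin{PRO}\label{prob}
Given $k\ge 2$, does every sufficiently tough chordal graph with at least three vertices contain the $k$th power of a hamiltonian cycle? If so, how does the required toughness grow with $k$?
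\end{PRO}

The answer becomes negative as soon as induced 4-cycles are allowed. Indeed, join an independent set $A$ of size $m\ge2$ completely to a clique of size $m^2$, and add a vertex whose neighborhood is $A$. This graph is $m/2$-tough and has no induced cycle of length more than four, but the added vertex lies in no triangle. For chordal graphs we prove that linear toughness suffices.

\begin{THM}\label{main}
Let $k\ge 1$ be an integer and let $G$ be a $4k$-tough chordal graph with at least three vertices. Then $G$ contains the $k$th power of a hamiltonian cycle, and one can be found in polynomial time.
\end{THM}

Linear toughness is also necessary, even for split graphs.

\begin{THM}\label{split}
Let $k\ge 2$ be an integer. Every $2k$-tough split graph with at least three vertices contains the $k$th power of a hamiltonian cycle. For every $t<2k$, there is a $t$-tough split graph with at least three vertices that does not.
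\end{THM}

So Problem~\ref{prob} has a positive answer, and the optimal toughness lies between $2k$ and $4k$ for each $k\ge 2$. We have not determined its exact value, which may be $2k$. For $k=1$, Theorem~\ref{main} is weaker than the result of~\cite{Two}.

For clique factors we obtain the exact bound in all chordal graphs.

\begin{THM}\label{factor}
Let $r\ge 2$ be an integer, let $G$ be an $(r-1)$-tough chordal graph, and let $r_1,\dots,r_m\in\{1,\dots,r\}$ have sum $|V(G)|$. Then $V(G)$ can be partitioned into cliques of orders $r_1,\dots,r_m$. The bound $r-1$ cannot be lowered, even when $r_1=\dots=r_m=r$.
\end{THM}

Finally, Theorem~\ref{main} gives the order of magnitude of the toughness needed for an arbitrary spanning subgraph. The {\it bandwidth\/} of a graph $H$ is the least $b$ such that $V(H)$ has a linear ordering in which adjacent vertices are at most $b$ places apart.

\begin{COR}\label{band}
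Let $H$ be a graph with $n\ge 3$ vertices and bandwidth $b\ge 1$. Every $4b$-tough chordal graph on $n$ vertices contains $H$, and some $\frac{b-1}{2}$-tough chordal graph on $n$ vertices does not.
\end{COR}

The outline of the proof of Theorem~\ref{main} is due to Kabela and Kaiser~\cite{KK}: represent the graph in a tree, cross each segment of the tree using one vertex or two adjacent vertices, and walk around the tree. They choose disjoint crossings by the theorem of Aharoni and Haxell~\cite{AH}. We choose them by an adaptive form of the greedy algorithm for transversal matroids (see Gale~\cite{Gale}), and then interleave them in groups of $k$.

\section{Proof of Theorem~\ref{main}}

We use the clique tree of a chordal graph, which can be computed in polynomial time.

\begin{LEM}[Gavril~\cite{Ga}]\label{tree}
For every connected chordal graph $G$ there is a tree $T$, whose nodes are the maximal cliques of $G$, such that for each $v\in V(G)$ the cliques containing $v$ form a subtree $T_v$ of $T$.
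\end{LEM}

Thus distinct vertices $u,v$ are adjacent if and only if $T_u$ and $T_v$ intersect. We speak of {\it vertices\/} of $G$ and {\it nodes\/} of $T$. A vertex $v$ {\it covers\/} a node, an edge, or a path of $T$ if $T_v$ contains it. When $T$ is rooted, one node is {\it higher\/} than another if it is closer to the root, and the {\it top\/} of $v$ is the highest node of $T_v$.

\medskip\noindent{\it Proof of Theorem~\ref{main}.}
There is nothing to prove if $G$ is complete, so assume that it is not. As $G$ is connected, Lemma~\ref{tree} gives a tree $T$, and $T$ has at least two nodes. Root $T$ at a node of degree one. If $\ell$ is any node of degree one, then the clique $\ell$ is not contained in the neighboring clique, and so $T_z=\{\ell\}$ for some vertex $z$.

We select some nodes as {\it stations}. First, every node of degree other than two is a station. A subtree $T_z$ containing no station is then a path leading away from the root. As long as such a subtree exists, take one whose lowest node $\sigma$ is as high as possible, make $\sigma$ a station, and put $z_\sigma=z$. No station selected later is higher than $\sigma$. So at the end every vertex covers a station, and $z_\sigma$ covers no station other than $\sigma$.

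A {\it link\/} is a path of $T$ that joins two distinct stations and has no station as an inner node. Every link has an upper end and a lower end, and the links partition $E(T)$. If $\sigma$ is a station of degree two, then $T_{z_\sigma}$ is contained in the link with lower end $\sigma$.

\begin{CLA}\label{cut}
Let $\sL$ be a nonempty set of links, and let $e_L$ be an edge of $L$ for each $L\in\sL$. If $S\subseteq V(G)$ contains every vertex that covers one of the edges $e_L$, then $|S|>2k|\sL|$.
\end{CLA}

\begin{proof}
Working down from the root, color all links red and blue so that
\begin{itemize}
\item the two links at a station of degree two have different colors, and
\item every station of degree at least three is the upper end of a red link and of a blue link.
\end{itemize}
By symmetry, we may assume that the set $\sL'$ of red links in $\sL$ satisfies $|\sL'|\ge |\sL|/2$. Deleting the edges $e_L$ with $L\in\sL'$ splits $T$ into $|\sL'|+1$ trees. Each of them contains a station, since at most one edge was deleted from each link. No blue link is cut.

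Let $T'$ be one of these trees. Start at a station of $T'$ and move down along blue links for as long as possible. We stop at a station $\sigma$ of $T'$ with degree at most two in $T$. If its degree is one, then $T_z=\{\sigma\}$ for some $z$. If its degree is two, then the link below $\sigma$ is red, so the link above $\sigma$ is blue and $T_{z_\sigma}\subseteq T'$. In both cases $T'$ contains the whole subtree of some vertex.

Let $S'\subseteq S$ be the set of vertices covering an edge $e_L$ with $L\in\sL'$. The subtree of each vertex outside $S'$ lies in one of the $|\sL'|+1$ trees. Each tree occurs in this way, and vertices belonging to different trees are nonadjacent. Hence $c(G-S')\ge|\sL'|+1\ge2$, and
\[
|S|\ge |S'|\ge 4k(|\sL'|+1)>2k|\sL|.\qedhere
\]
\end{proof}

A vertex is {\it short for\/} a link $L$ if its top is an inner node of $L$. Such a vertex covers a station, and therefore covers the lower end of $L$. No vertex is short for two links.

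We will give each link $2k$ {\it slots}. Let $L$ have upper end $\beta$. A slot $s$ of $L$ will come with a node $\theta(s)\ne\beta$ of $L$, and $s$ {\it accepts\/} the vertices that cover the subpath of $L$ from $\theta(s)$ to $\beta$. In particular, a vertex covering all of $L$ is accepted by every slot of $L$. A set of vertices is {\it matchable\/} if its members can be assigned to distinct slots that accept them.

Order $V(G)$ so that vertices with lower tops come first, breaking ties arbitrarily. Starting with $M=\emptyset$, we treat the vertices in this order and apply two rules.

\begin{itemize}
\item[(R1)] When $v$ is treated, add it to $M$ if $M\cup\{v\}$ is matchable. Otherwise call $v$ {\it free}.
\item[(R2)] Create the slots of a link $L$ as soon as all vertices whose tops are lower than the upper end of $L$ have been treated. To do so, choose $2k$ free vertices that are short for $L$, with tops as high as possible; if there are fewer than $2k$ such vertices, choose all of them. For each chosen vertex $f$, create a slot $s$ with $\theta(s)$ equal to the top of $f$, and call $f$ the {\it owner\/} of $s$. The remaining slots of $L$ have no owner, and their node $\theta(s)$ is the lower end of $L$.
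\end{itemize}

The top of a vertex accepted by a slot of $L$ is at least as high as the upper end of $L$. So every slot accepting $v$ is created before $v$ is treated, and slots created later do not affect the test made for $v$ in (R1). From now on $M$ denotes the final set, and matchability refers to all the slots. By (R1), we have the following property.
\begin{equation}\label{greedy}
\text{If $w$ is free, then $\{w\}\cup\{u\in M : u \text{ precedes } w\}$ is not matchable.}
\end{equation}

Fix an assignment $\mu$ of the vertices of $M$ to distinct slots accepting them. A slot is {\it empty\/} if no vertex is assigned to it. We say that a vertex $u$ {\it leads to\/} a vertex $w$ if there are distinct vertices $u=u_0,u_1,\dots,u_j=w$, with $j\ge0$, such that $u_i\in M$ and $\mu(u_i)$ accepts $u_{i+1}$ for every $i<j$.

\begin{CLA}\label{exchange}
Suppose that $u$ leads to a free vertex $w$. Then each of the following holds.
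\begin{enumerate}
\item[$(1)$] The top of $w$ is at least as high as the top of $u$.
\item[$(2)$] No empty slot accepts $u$.
\end{enumerate}
\end{CLA}

\begin{proof}
Take $u_0,\dots,u_j$ as above, and assign $u_{i+1}$ to $\mu(u_i)$ for every $i<j$. This gives an assignment of $(M\cup\{w\})-\{u\}$ that uses the same slots as $\mu$. If $w$ precedes $u$, this contradicts~\eqref{greedy}, which proves (1). If an empty slot accepts $u$, then $M\cup\{w\}$ is matchable, again contrary to~\eqref{greedy}. This proves (2).
\end{proof}

\begin{CLA}\label{full}
No slot is empty.
\end{CLA}

\begin{proof}
Suppose that $s_0$ is empty. We construct a set $D$ of slots and a set $S$ of vertices. To {\it close\/} the pair $(D,S)$ means to repeat the following two operations until neither changes anything: add to $S$ a vertex accepted by a slot in $D$, and add to $D$ the slot $\mu(u)$ of a vertex $u\in S\cap M$.

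Begin by closing the pair $(\{s_0\},\emptyset)$. By Claim~\ref{exchange}(2), the resulting set $S$ contains no free vertex. Next, visit all the links one at a time, taking links with higher upper ends first. If $D$ contains no slot of the link $L$ being visited, do nothing. Otherwise, let $s_L$ be a slot of $L$ in $D$ with $\theta(s_L)$ as high as possible, and put
\[
U_L=\{u : u \text{ is short for $L$, and its top is higher than } \theta(s_L)\}.
\]
Add $U_L$ to $S$ and close the pair again. We show that this step has two properties.
\begin{itemize}
\item[(a)] Every slot added to $D$ belongs to a link that has not yet been visited.
\item[(b)] Every free vertex added to $S$ belongs to $U_L$.
\end{itemize}

Let $\alpha$ and $\beta$ be the lower and upper ends of $L$, and let $R$ be the component of $T-\beta$ containing $\alpha$. We first check by induction that each vertex $u$ added in this step satisfies $T_u\subseteq R$. This is true for $u\in U_L$. Suppose that $u\in M$ and $T_u\subseteq R$. Then $\mu(u)$ belongs to a link whose upper end $\gamma$ lies in $R$. Being a station, $\gamma$ is $\alpha$ or a descendant of $\alpha$. Let $w$ be accepted by $\mu(u)$, so that $w$ covers $\gamma$. If $T_w\not\subseteq R$, then $w$ covers all of $L$. In that case $s_L$ accepts $w$, and $w$ was in $S$ before the step. This completes the induction. The pair was closed before the step, so every new slot is $\mu(u)$ for a new vertex $u$. Since $\gamma$ is lower than $\beta$, we get (a).

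Now let $w$ be a free vertex added in this step. Some $u\in U_L$ leads to $w$. By Claim~\ref{exchange}(1), the top of $w$ is at least as high as that of $u$, and hence higher than $\theta(s_L)$. It also lies in $R$. The nodes of $R$ higher than $\theta(s_L)$ are inner nodes of $L$, so $w\in U_L$. This proves (b).

Consider the pair $(D,S)$ after all links have been visited, and let $\sL$ be the set of links with a slot in $D$. It is nonempty, as $s_0\in D$. By (a), no slot of a link enters $D$ during or after the visit to that link. Thus $s_L$ is defined exactly for the links $L\in\sL$, and no slot $s\in D$ of $L$ has $\theta(s)$ higher than $\theta(s_L)$.

We now count the vertices of $S$. The map $\mu$ sends $S\cap M$ injectively into $D-\{s_0\}$. Let $w\in S$ be free. By (b), $w\in U_L$ for some $L\in\sL$. The vertex $w$ was chosen in (R2), for otherwise $\theta(s)$ would be at least as high as the top of $w$ for every slot $s$ of $L$, including $s_L$. So $w$ owns a slot of $L$. The node of this slot is higher than $\theta(s_L)$, and hence the slot is not in $D$. We have associated the vertices of $S$ with distinct slots of links in $\sL$, and so
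\[
|S|\le 2k|\sL|.
\]

For $L\in\sL$, let $e_L$ be the edge of $L$ joining $\theta(s_L)$ to its parent. Suppose that $v$ covers $e_L$. If $v$ covers the upper end of $L$, then $s_L$ accepts $v$; if not, then $v\in U_L$. In either case $v\in S$. Claim~\ref{cut} now gives $|S|>2k|\sL|$, a contradiction.
\end{proof}

A {\it bridge\/} for a link $L$ is a sequence of at least $k$ distinct vertices such that the first $k$ cover the lower end of $L$, the last $k$ cover the upper end of $L$, and any two vertices at most $k$ places apart are adjacent.

\begin{CLA}\label{bridge}
We can choose two bridges for each link so that all the chosen bridges are pairwise disjoint.
\end{CLA}

\begin{proof}
Divide the slots of each link $L$ into two groups of size $k$, and consider one group. Let $s_1,\dots,s_a$ be its slots that have owners, numbered so that $\theta(s_j)$ is at least as high as $\theta(s_i)$ whenever $i\le j$. Let $f_i$ be the owner of $s_i$. By Claim~\ref{full}, a vertex is assigned to every slot. Let $g_i$ be the vertex assigned to $s_i$, and let $w_1,\dots,w_{k-a}$ be the vertices assigned to the other slots of the group. Consider the sequence
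\[
f_1,\dots,f_a,\ w_1,\dots,w_{k-a},\ g_1,\dots,g_a .
\]
Each $w_i$ covers all of $L$. So the first $k$ vertices cover the lower end of $L$ and the last $k$ cover the upper end, and each of these two sets is a clique. The only other pairs at most $k$ places apart are the pairs $f_j,g_i$ with $i\le j$. For such a pair, $g_i$ covers the part of $L$ from $\theta(s_i)$ upward. This part includes $\theta(s_j)$, the top of $f_j$. Hence $f_j$ and $g_i$ are adjacent, and the sequence is a bridge.

Owners are free and assigned vertices lie in $M$. Moreover, no vertex owns two slots or is assigned to two slots. So no vertex is used twice.
\end{proof}

Take a closed walk in $T$ that traverses every link once upward and once downward. Replace the upward traversal of each link by one of its bridges, and the downward traversal by the reverse of the other. Each vertex that lies in no bridge covers a station; insert it between two consecutive bridges that meet at that station. This yields a cyclic ordering of $V(G)$.

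Consider $k+1$ consecutive vertices in this ordering. If they are consecutive in one bridge, they form a clique. Otherwise, since every bridge has at least $k$ vertices, they lie in a stretch formed by the last $k$ vertices of a bridge, the inserted vertices following it, and the first $k$ vertices of the next bridge, all taken in the direction of the walk. The vertices of this stretch cover the station at which the two bridges meet, so they form a clique. Thus $G$ contains the $k$th power of a hamiltonian cycle.

The construction requires only the tree $T$, the selection of the stations, and one bipartite matching computation for each vertex. It therefore takes polynomial time. This proves Theorem~\ref{main}. \hfill$\blacksquare$

\section{Proofs of Theorems~\ref{split} and~\ref{factor} and Corollary~\ref{band}}

\begin{proof}[Proof of Theorem~\ref{split}]
Let $G$ be a $2k$-tough split graph, and partition $V(G)$ into a maximal clique $K$ and an independent set $I$. Let $X\subseteq I$ be nonempty. The vertices of $X$ are isolated in $G-N_G(X)$. If $|X|=1$, then this graph also contains a vertex of $K$, by the maximality of $K$. Hence $c(G-N_G(X))\ge\max\{|X|,2\}$, and so $|N_G(X)|\ge 2k|X|$. By Hall's theorem, we can give the vertices of $I$ pairwise disjoint sets of $2k$ neighbors. For each $x\in I$, list $k$ of its given neighbors, then $x$, and then the other $k$. Concatenating these lists and the remaining vertices of $K$ gives the required cyclic ordering.

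For the second statement, choose an integer $d\ge3$ such that $t_d=2k-\frac{3}{d+1}$ is at least $t$. A {\it gadget\/} has {\it outer\/} vertices $x,y_1,\dots,y_d$ and a set of {\it inner\/} vertices
\[
\{a_1,\dots,a_d\}\cup P\cup P_1\cup\dots\cup P_d,
\]
where the union is disjoint, $|P|=2k-3$, and $|P_i|=2k-1$. Join $x$ to $P\cup\{a_1,\dots,a_d\}$ and each $y_i$ to $P_i\cup\{a_i\}$. Take $4k^2+1$ disjoint gadgets, make all their inner vertices into one clique, and add a set $U$ of $2k$ vertices adjacent to all other vertices. The resulting graph $G$ is split.

In a gadget, any $j$ of the vertices $y_i$ have $2kj$ inner neighbors in total. Together with $x$ they have
\[
2k(j+1)-3+(d-j)\ \ge\ 2k(j+1)-3+\frac{3(d-j)}{d+1}\ =\ t_d(j+1)
\]
inner neighbors. So every set $X$ of outer vertices of $G$ has at least $t_d|X|$ inner neighbors. Suppose that $c(G-S)\ge2$. Then $U\subseteq S$. Let $X$ be the set of outer vertices that are isolated in $G-S$. We have $c(G-S)\le|X|+1$ and $|S|\ge 2k+t_d|X|\ge t_d(|X|+1)$. Thus $G$ is $t$-tough.

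Suppose that $G$ contains the $k$th power of a hamiltonian cycle. Call two distinct vertices {\it close\/} if they are at most $k$ places apart in the cyclic ordering. At most $4k^2$ vertices are close to a vertex of $U$, so in some gadget no outer vertex is close to a vertex of $U$. In this gadget, $y_i$ has exactly $2k$ inner neighbors, and so it is close to $a_i$. Since $|P|=2k-3$, the vertex $x$ is close to at least three of the vertices $a_i$. Two of them, say $a_1$ and $a_2$, lie on the same side of $x$. Number the places so that $x$ is in place $0$ and $a_1,a_2$ are among the places $1,\dots,k$. Neither $y_1$ nor $y_2$ is adjacent to $x$, so both are among the places $k+1,\dots,2k$. Then $y_1$ and $y_2$ are close but nonadjacent, a contradiction.
\end{proof}

For Theorem~\ref{factor} we use another description of chordal graphs.

\begin{LEM}[Fulkerson and Gross~\cite{FG}]\label{peo}
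The vertices of a chordal graph can be linearly ordered so that the later neighbors of each vertex form a clique.
\end{LEM}

\begin{proof}[Proof of Theorem~\ref{factor}]
Order $V(G)$ as in Lemma~\ref{peo}, and put $r_i=r$ for $i>m$. Treating the vertices in order, we make each one a {\it leader\/} or a {\it follower}. The $i$th leader has {\it capacity\/} $r_i-1$. An {\it assignment\/} sends each follower to an earlier adjacent leader without exceeding any capacity. A vertex becomes a follower if it and all earlier followers together admit an assignment. Otherwise it becomes the next leader.

Fix an assignment of all the followers. By Lemma~\ref{peo}, each leader forms a clique with its followers. Call a leader {\it deficient\/} if it has fewer followers than its capacity. We claim that at most one leader is deficient.

Suppose not. Let $X$ be the smallest set of leaders that contains the deficient ones and has the following property: if a follower is a later neighbor of a vertex in $X$, then its leader is in $X$. Let $S$ be the set of followers assigned to $X$. Then $|X|\ge2$ and $|S|<(r-1)|X|$.

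Let $v\in X$. There are distinct leaders $v_0,\dots,v_j=v$ such that $v_0$ is deficient and, for $1\le i\le j$, some follower of $v_i$ is a later neighbor of $v_{i-1}$. Moving this follower from $v_i$ to $v_{i-1}$ for each $i$ gives an assignment in which $v$ is deficient. It follows that every later neighbor $w$ of $v$ was made a follower: restrict the new assignment to the followers preceding $w$, and send $w$ to $v$. By the definition of $X$, all later neighbors of $v$ therefore lie in $S$.

Suppose that two vertices of $X$ are joined by a path in $G-S$, and take a shortest such path. It is induced, so by Lemma~\ref{peo} its earliest vertex is one of its ends. The next vertex on the path is then a later neighbor of a vertex in $X$, and lies in $S$, which is impossible. Hence $c(G-S)\ge|X|\ge2$. As $|S|<(r-1)|X|$, this contradicts the toughness of $G$ and proves the claim.

Let $p$ be the number of leaders. The total unused capacity is at most $r-1$, so
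\[
\sum_{i=1}^p r_i-(r-1)\ \le\ |V(G)|=\sum_{i=1}^m r_i\ \le\ \sum_{i=1}^p r_i .
\]
Since $r_i=r$ for $i>m$, we get $p=m$. Then no capacity is unused, and the cliques have orders $r_1,\dots,r_m$.

To see that the bound is sharp, join a clique of order $(r-1)m-1$ completely to an independent set of order $m+1$, where $m\ge2$. This chordal graph has $rm$ vertices and is $\frac{(r-1)m-1}{m+1}$-tough, but $m$ cliques cannot cover it. The fraction tends to $r-1$ as $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{band}]
The graph $H$ is a subgraph of the $b$th power of a cycle on $n$ vertices, so the first statement follows from Theorem~\ref{main}. For the second, let $G$ have vertices $1,\dots,n$, with $i$ and $j$ adjacent when $0<|i-j|\le b-1$. It is chordal, and it does not contain $H$ by the definition of bandwidth. For $S\subseteq V(G)$, consecutive components of $G-S$ are separated by at least $b-1$ consecutive vertices of $S$. So if $c=c(G-S)\ge2$, then $|S|\ge(b-1)(c-1)\ge\frac{b-1}{2}\,c$.
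\end{proof}

\end{document}
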